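\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\be}{\mathbf e}
\newcommand{\ul}{\underline}
\newcommand{\hP}{\widehat\Pi}
\newcommand{\ff}{\mathsf f}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Tr}{Tr}
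\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\title{Edge universality of separable covariance matrices\\ below the fourth moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\mathcal Q=A^{1/2}XBX^*A^{1/2}$, where $X$ has i.i.d.\ entries $N^{-1/2}q_{i\mu}$ and $A,B$ need not be diagonal, at any regular edge of the spectrum: rightmost, leftmost or interior. We show that the tail condition for edge universality depends on the edge and on the \emph{eigenvectors} of $A$ and $B$, through the signs of the $1\times1$ and $2\times2$ principal submatrices of the deterministic approximation of the resolvent. The condition $t^4\P(|q|>t)\to0$ always suffices. Under a first sign condition $t^3\P(|q|>t)\to0$ suffices, and under a second one $8/3+\e$ moments suffice, after an explicit shift. No symmetry or third moment assumption is made. For regularly varying tails, the conditions with exponents $4$ and $3$ are necessary when the corresponding sign is reversed. The smallest eigenvalue always satisfies both sign conditions. In particular, it has Tracy--Widom fluctuations under $8/3+\e$ moments for sample covariance matrices with general population. We also give three population covariances with the same spectrum for which the same interior edge falls into the three different classes.
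\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be an $n\times N$ matrix with i.i.d.\ entries $N^{-1/2}q_{i\mu}$ of mean zero and variance $N^{-1}$, where $n$ is comparable to $N$. The matrix $Y=A^{1/2}XB^{1/2}$ models data with spatial covariance $A$ and temporal covariance $B$, and $\mathcal Q=YY^*$ is called a separable covariance matrix. Its eigenvalues fill one or several intervals. Tests based on extreme eigenvalues rely on \emph{edge universality}: the eigenvalue nearest to an end of such an interval should fluctuate as it does for Gaussian $X$. This paper asks how heavy the tails of $q$ may be.

For the largest eigenvalue the answer is known. The Tracy--Widom law was obtained for white Gaussian data in \cite{Joh}, and for general populations with light tails in \cite{BPZ,LS16,KY}. Following the work \cite{LY} on Wigner matrices, Ding and Yang \cite{DY18} showed that
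\begin{equation}\label{four}
\lim_{t\to\infty}t^4\,\P(|q|>t)=0
\end{equation}
is necessary and sufficient when $A$ is diagonal and $B=I$. Yang \cite{Yang} proved universality under \eqref{four} for general $A$ and $B$, assuming $\E q^3=0$. The Gaussian limit was identified in \cite{DY22}, and the third moment assumption was recently removed from the underlying local laws in \cite{WQ}.

Less is known at the other edges. For $B=I$, the Tracy--Widom law holds at every regular edge when all moments are finite \cite{HHN,KY,FJ}. The recent extensions \cite{CL,P1,P2} allow dependent coordinates, but assume strong concentration of quadratic forms. For heavy tails the closest result is due to Bao, Lee and Xu \cite{BLX}. They consider $A=B=I$ and symmetric entries with a density and a power tail of index $\alpha$. They prove that the smallest eigenvalue is Tracy--Widom for $\alpha>8/3$ and Gaussian for $\alpha<8/3$; see \cite{LPZZ} for a related transition for correlation matrices. To our knowledge, no universality result without \eqref{four} was available at an interior edge, or for the smallest eigenvalue with a nontrivial covariance.

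We treat all regular edges, and find three exponents: $4$, $3$ and $8/3$. The mechanism is as follows. Let $\Pi(s)$ be the deterministic approximation of the linearized resolvent at a point $s$ of a spectral gap. An entry $x_{i\mu}$ of order one produces a singular value at $s$ if $x_{i\mu}^2\Pi_{ii}\Pi_{\mu\mu}=1$. At the top edge this equation has a solution, which is the familiar source of outliers \cite{ABP}. At another edge $\Pi_{ii}\Pi_{\mu\mu}$ may be negative, and then no single entry, however large, produces an outlier. Two large entries in correlated rows $i,j$ can still do so, unless the $2\times2$ submatrix of $\Pi$ on $\{i,j\}$ is definite. For tail index $\alpha$, there are about $N^{k+1-k\alpha/2}$ groups of $k$ large entries in correlated rows. This gives the thresholds $4$, $3$ and $8/3$ for $k=1,2,3$. The signs involve the entries of $\Pi$, so they depend on the eigenvectors of $A$ and $B$, which the Gaussian ensemble does not see.

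The proof reveals the entries of $X$ from large to small, on top of a Gaussian background. The average effect of the revealed entries is cancelled by a diagonal counterterm, which produces the shift of the edge. The estimates needed along the way are built into the test function as smooth cutoffs, so we use no local law for non-Gaussian matrices. Several ingredients come from earlier work. Large entries are treated as a deformation in \cite{ALY,BLX}, and shifts of the edge appear in \cite{LS18,BLX}. Restricting a comparison to good configurations goes back to \cite{TV}, and the smooth maximum to \cite{Cha}. Our Gaussian estimates follow the moment method of \cite{HKR,LS18}.

Section \ref{s2} states the results. Section \ref{s3} collects the tools, from which Theorem \ref{main} is deduced in Section \ref{s4}. The tools are proved in Sections \ref{s5}--\ref{s7}, and the converse, Theorem \ref{nec}, in Section \ref{s8}.

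\medskip\noindent{\bf Conventions.}
Everything may depend on $N$ except the law of $q$ and quantities called constants. We write $a\lesssim b$ for $|a|\le Cb$. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$, and $|\bu|$ is the Euclidean norm. The principal submatrix of $H$ on a set $I$ is $H[I]$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(N^{-D})$ for every $D$, uniformly in all parameters. ``W.o.p.\ on $\Omega$'' means that the intersection of $\Omega$ with the failure event is that small.

\section{Definitions and Main Result}\label{s2}

\subsection{Separable covariance matrices}

\begin{assumption}\label{ass}
The entries $x_{i\mu}$ of $X$ are i.i.d.\ copies of $x=N^{-1/2}q$, where $q$ is real, $\E q=0$ and $\E q^2=1$. For a constant $\tau>0$ we have $\tau\le n/N\le\tau^{-1}$, and $A,B$ are real symmetric matrices with spectra in $[\tau,\tau^{-1}]$.
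\end{assumption}

This assumption is in force throughout. We work with the singular values of $Y$. Rows are indexed by $i,j\in\cI_1$, columns by $\mu\in\cI_2$, and $a$ ranges over $\cI=\cI_1\sqcup\cI_2$. A pair $(i,\mu)$ is a \emph{site}. For $b\in\{1,2\}$, let $J_b$ be the coordinate projection onto $\cI_b$, and put $\bar b=3-b$.

\subsection{Resolvents and limiting law}

For an $n\times N$ matrix $Z$ and a pair $m=(m_1,m_2)$, set
$$\ul Z=\begin{pmatrix}0&Z\\Z^*&0\end{pmatrix},\qquad M=A^{-1}\oplus B^{-1},\qquad S[m]=m_2J_1+m_1J_2 .$$
The resolvent is $G(z)=(\ul X-zM)^{-1}=M^{-1/2}(\ul Y-z)^{-1}M^{-1/2}$. For any matrix $G$ we write $m_b=N^{-1}\Tr J_bG$. For $z\in\mathbb C_+$, the equations
\begin{equation}\label{sce}
\Pi(z)=-\big(zM+S[m_c(z)]\big)^{-1},\qquad m_{bc}(z)=N^{-1}\Tr J_b\Pi(z)
\end{equation}
have a unique solution $m_c=(m_{1c},m_{2c})\in\mathbb C_+^2$. Moreover, $\Pi(z)=\int(t-z)^{-1}V(dt)$ for a positive semidefinite matrix-valued measure $V$ with bounded support and total mass $M^{-1}$. These are the facts recalled in \cite[Section 2.2]{Yang}, see also \cite{Alt,CH}, written in the variable $z$ in place of $z^2$. Put $\rho=N^{-1}\Tr V$. On $(0,\infty)$, its support is that of the deterministic density of singular values. We write $\Pi=\Pi_1\oplus\Pi_2$ and $\pi_a=\Pi_{aa}$.

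\begin{definition}\label{reg}
A point $s_*\in\supp\rho$ is a \emph{regular edge with gap} $\cJ$ if $\cJ\subset[\tau,\tau^{-1}]$ is a closed interval of length at least $\tau$, with endpoints $s_*$ and $s_\circ$, such that for all $s\in\cJ\setminus\{s_*\}$ and $t>0$,
\begin{equation}\label{regeq}
\operatorname{dist}(s,\supp\rho)\ge\tau|s-s_*|,\qquad\rho([s_*-t,s_*+t])\le\tau^{-1}t^{3/2},\qquad\|\Pi(s)\|\le\tau^{-1}.
\end{equation}
\end{definition}

Then $\Pi$ is real on $\cJ$ and extends continuously to $s_*$ (Lemma \ref{det}). At the rightmost edge, \eqref{regeq} follows from the regularity assumption of \cite{Yang}.

\begin{definition}
Let $k\in\{1,2\}$. A regular edge is \emph{$k$-protected} if there is a sign $\varsigma$ such that, for all $s\in\cJ$, every $k\times k$ principal submatrix of $\varsigma\Pi_1(s)$ and of $-\varsigma\Pi_2(s)$ is at least $\tau I$.

It is \emph{$k$-exposed} if there are $\tau N$ disjoint $k$-element sets $I\subset\cI_1$ and $\tau N$ indices $\mu\in\cI_2$ such that each matrix $\pi_\mu(s_*)\,\Pi(s_*)[I]$ has an eigenvalue at least $\tau$, or if this holds with $\cI_1$ and $\cI_2$ exchanged.
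\end{definition}

\subsection{Main result}

If the gap lies to the right of $s_*$, let $\nu$ be the largest singular value of $Y$ not exceeding $s_\circ$. If it lies to the left, let $\nu$ be the smallest singular value not below $s_\circ$. The sign $\pm$ refers to these two cases, and $\nu=\mp\infty$ if there is no such singular value. At a protected edge, define a diagonal matrix $D$ and the shift $\Delta_N$ by
\begin{equation}\label{shift}
D_{aa}=\sum_{a'\in\cI_{\bar b}}\E\,\frac{x^4\pi_a\pi_{a'}^2}{1-x^2\pi_a\pi_{a'}}\quad(a\in\cI_b),\qquad
\Delta_N=\frac12\sum_{b=1}^2\frac{\Tr J_b\Pi^2D}{\Tr J_b\Pi^2M},
\end{equation}
with $\Pi=\Pi(s_*)$. If $\E|q|^\alpha<\infty$ with $\alpha\le4$, then $\Delta_N=O(N^{1-\alpha/2})$. We write $\E^G$ for the expectation when $q$ is Gaussian.

\begin{theorem}\label{main}
Let $s_*$ be a regular edge, and suppose that one of the following holds:
\begin{itemize}
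\item[(a)] $t^4\P(|q|>t)\to0$; in this case we set $\Delta_N=0$;
\item[(b)] the edge is $1$-protected and $t^3\P(|q|>t)\to0$;
\item[(c)] the edge is $2$-protected and $\E|q|^\alpha<\infty$ for some $\alpha>8/3$.
\end{itemize}
Then, for every $\e>0$ and every continuous function $\varphi$ on $[-\infty,\infty]$,
\begin{gather}
\P\big(\pm(\nu-s_*+\Delta_N)\le N^{-2/3+\e}\big)\to1,\label{empty}\\
\E\,\varphi\big(N^{2/3}(\nu-s_*+\Delta_N)\big)-\E^G\varphi\big(N^{2/3}(\nu-s_*)\big)\to0.\label{univ}
\end{gather}
\end{theorem}

\begin{theorem}\label{nec}
Let $s_*$ be a $k$-exposed regular edge, $k\in\{1,2\}$. Suppose that $\P(|q|>t)$ is regularly varying and $\limsup_{t\to\infty}t^{5-k}\P(|q|>t)>0$. Then for some $c>0$,
$$\limsup_{N\to\infty}\P\big(Y\text{ has a singular value in $\cJ$ at distance at least $c$ from $s_*$}\big)>0 .$$
In particular, \eqref{empty} fails for every sequence $\Delta_N\to0$.
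\end{theorem}

Thus, among regularly varying laws, the tail condition in (a) is necessary and sufficient at a $1$-exposed edge. The one in (b) is necessary and sufficient at an edge that is $1$-protected and $2$-exposed. By \cite{BLX}, the exponent $8/3$ in (c) cannot be lowered, already for $A=B=I$.

For $B=I$ the Gaussian limit is known at every edge. Let $z_0(m)=-1/m+N^{-1}\Tr A(1+mA)^{-1}$. Suppose that $s_*^2=z_0(m_*)$ at a local extremum $m_*$, and put $\gamma_*=(2/|z_0''(m_*)|)^{1/2}$. Fan and Johnstone \cite{FJ} assume that $|m_*|$, $\gamma_*$ and $\|(m_*+A^{-1})^{-1}\|$ are bounded. They prove that the edge is then of square-root type and separated from the other edges, and that for Gaussian $X$ the variable $\pm(\gamma_*N)^{2/3}(\nu^2-s_*^2)$ converges to the Tracy--Widom law $\mathrm{TW}_1$. This gives the following.

\begin{corollary}\label{TW}
In Theorem \ref{main}, let $B=I$ and assume these three bounds. Then
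$$\pm(\gamma_*N)^{2/3}\big(\nu^2-(s_*-\Delta_N)^2\big)\Rightarrow\mathrm{TW}_1 .$$
\end{corollary}

\begin{remark}
We state what is not proved here. For general $B$, as in \cite{Yang}, we compare with the Gaussian ensemble without identifying its limit, which is known at the rightmost edge \cite{DY22}. We do not classify edges that are neither protected nor exposed, and we do not prove failure below $8/3$ for general $A,B$. Unlike \cite{Yang}, we assume that $A$ and $B$ are bounded below.
\end{remark}

\subsection{Examples and statistical applications}\label{ex}

\noindent{\bf The smallest eigenvalue.} Let $n/N\le1-\tau$, and suppose that $s_*=\min(\supp\rho\cap(0,\infty))$ is a regular edge. We claim that it is $2$-protected, whatever $A$ and $B$ are (after decreasing $\tau$). By \eqref{sce},
$$s\Tr J_bM\Pi+Nm_{1c}m_{2c}=-|\cI_b|,\qquad b=1,2 .$$
Subtracting the two identities and letting $s\downarrow0$ gives $\Tr J_2MV(\{0\})\ge N-n$. Hence $m_{2c}(s)\to-\infty$. For small $s>0$, \eqref{sce} now gives $\Pi_1>0$, then $m_{1c}>0$, and then $\Pi_2<0$. These signs persist on $(0,s_*)$, where $\Pi$ is continuous and invertible. Since $\Pi^{-1}$ is bounded on $\cJ$, the claim follows.

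The smallest singular value of $X$ is bounded away from zero with probability $1-o(1)$ under finite variance alone \cite{Tik}. So for $s_\circ$ small, $\nu^2$ is the smallest eigenvalue of $\mathcal Q$ with probability $1-o(1)$. \emph{The smallest eigenvalue of a separable covariance matrix is therefore universal under $8/3+\e$ moments.} Tests based on it remain valid, after the shift, for data whose largest eigenvalue diverges.

\medskip\noindent{\bf One spectrum, three exponents.} Let $B=I$ and $A=I+P$, where $P$ is a projection of rank $n/2$, and let $d=n/N$ be a small constant. With $m=-1/\omega$, the equation $z_0'=0$ reads
$$\frac d2\Big(\frac{4}{(2-\omega)^2}+\frac1{(\omega-1)^2}\Big)=1 .$$
Its root $\omega=2-O(\sqrt d)$ in $(1,2)$ gives the lower edge $s_*$ of the upper cluster of singular values. This edge does not depend on $N$ and satisfies the bounds of \cite{FJ}, so it is regular with a short gap. At $s_*$,
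$$\Pi_1=\frac\omega{s_*}\Big(\frac{2}{2-\omega}P-\frac1{\omega-1}(I-P)\Big),\qquad\Pi_2=-\frac{s_*}\omega I .$$
The coefficient of $P$ is large when $d$ is small. Take $P$ block diagonal with identical blocks.
\begin{itemize}
\item For the block $\diag(1,0)$, the edge is $1$-exposed. The sharp exponent is $4$.
\item For the block $\frac12\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$, it is $1$-protected and $2$-exposed. The sharp exponent is $3$.
\item For the block $\frac12I_4+\frac1{2\sqrt2}\left(\begin{smallmatrix}0&U\\U&0\end{smallmatrix}\right)$ with $U=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, all $2\times2$ principal submatrices of $P$ are at least $\frac12-\frac1{2\sqrt2}$. The edge is $2$-protected, and $8/3+\e$ moments suffice.
\end{itemize}
For Gaussian $X$, the eigenvalues of these three models have exactly the same law.

\medskip\noindent{\bf Stationary data.} If $A$ and $B$ are circulant, so are $\Pi_1$ and $\Pi_2$. Apart from cases of near equality, every regular edge then falls into one of the three classes. It is $1$-exposed if $\pi_i\pi_\mu>0$. Otherwise it is $1$-protected, and it is $2$-exposed or $2$-protected (with a short gap) according to whether some off-diagonal entry of $\Pi_1$ or $\Pi_2$ exceeds the diagonal entry of its block in modulus.

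\section{Basic notations and tools}\label{s3}

\subsection{Notations}

We treat a gap on the right. For a gap on the left, reverse the order of the real line and the sign of $K_{s_0}$ in \eqref{Phi0}. In each of the cases (a)--(c), we can fix $\alpha\in(8/3,3)$ with $\E|q|^\alpha<\infty$. Put $\gamma=(3/8-1/\alpha)/4$, so that $\alpha/2\ge4/3+\gamma$. Let $\e>0$ be small in terms of $\gamma$. The letter $L$ denotes a factor $O(N^{C\e})$, with an absolute constant $C$ that may change between occurrences. The $n\times N$ matrix $W$ has i.i.d.\ $N(0,N^{-1})$ entries and is independent of $X$.

\begin{lemma}\label{det}
Let $z=s+\ii\eta$ with $s\in\cJ$ and $0<\eta\lesssim1$. Put $\varkappa=(|s-s_*|+\eta)^{1/2}$ and $a_b=N^{-1}\Tr J_b\Pi(z)^2$. Then
$$\im m_{bc}\lesssim\eta/\varkappa,\qquad|m_{bc}'|\lesssim1/\varkappa,\qquad\|\Pi\|+\|\Pi^{-1}\|\lesssim1,\qquad|1-a_1a_2|\gtrsim\varkappa .$$
Moreover, $\Pi$ is $\frac12$-H\"older continuous on $\cJ$.
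\end{lemma}
\begin{proof}
By \eqref{regeq}, $|t-z|\gtrsim|t-s_*|+\varkappa^2$ for $t\in\supp\rho$. Hence $\int|t-z|^{-2}\rho(dt)\lesssim1/\varkappa$ and $|m_{bc}|\lesssim1$. This gives the first two bounds, and shows that $\Pi^{-1}$ is bounded and H\"older continuous. The bound on $\Pi$ follows from \eqref{regeq} for small $\eta$, and is trivial otherwise. The imaginary part of \eqref{sce} gives $\im m_{bc}\ge|a_b|(\tau\eta+\im m_{\bar bc})$. Thus $1-|a_1a_2|\ge\tau\eta/(\tau\eta+\im m_{1c})\gtrsim\varkappa$.
\end{proof}

Our hypotheses persist, with $\tau/2$ in place of $\tau$, if $\cJ$ is extended by $N^{-1/4}$. Put $s_0=s_*+N^{-2/3+\e}$. Let $\cN$ be a grid of mesh about $N^{-2}$ in $[s_0,s_\circ+N^{-1/4}]$ containing both endpoints.

\medskip\noindent{\bf The test function.} For a family $(H_s)_{s\in\cN}$ of real symmetric matrices, put $G_s=H_s^{-1}$ and $K_s=N^{-2/3}G_s$. The \emph{trace observables} at $s$ are the three numbers
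$$\|K_s\|_F^2,\qquad\Tr J_bK_s-N^{1/3}m_{bc}(s)\quad(b=1,2).$$
Let $\Omega_s$ be the event that they are at most $3$ in modulus, and let $\Omega=\bigcap_s\Omega_s$. On $\Omega_s$,
\begin{equation}\label{good}
\|G_s\|\le\|G_s\|_F\lesssim N^{2/3},\qquad|m-m_c(s)|\lesssim N^{-1/3}.
\end{equation}
We also use the observable
\begin{equation}\label{Phi0}
\Phi_0=N^{-3\e}\log\Tr\exp\big(-N^{3\e}M^{1/2}K_{s_0}M^{1/2}\big).
\end{equation}
By density, we may assume that $\varphi$ is smooth, $|\varphi|\le1$, and $\varphi'$ has compact support. Let $\psi(y)=\varphi(N^\e-1/y)$ for $y>0$, and $\psi(y)=\varphi(-\infty)$ otherwise. Then $\psi^{(j)}\lesssim N^{2j\e}$. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and an even integer $p_0\ge100/\e$. Define
$$F[H_s]=\psi(\Phi_0)\,\chi\Big(\sum_\Phi\Phi^{p_0}\Big),$$
where the sum runs over all trace observables at all $s\in\cN$. We set $F=0$ if some $H_s$ is singular. Then $F$ is smooth and supported in $\Omega$.

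\begin{lemma}\label{smooth}
(i) Regard $F$ as a function of the values of the observables. The suprema of its partial derivatives of order at most $4$, over any $\ell^\infty$-ball of radius $N^{-\gamma/2}$, have sum at most $L$. This remains true if $F$ is multiplied by a second factor $\chi(\sum\Phi^{p_0})$ built from at most $N^5$ further observables.

(ii) Regard $F$ as a function of $(K_s)$. Its derivatives of order at most $4$ are bounded by $L$ with respect to the norm $\max_s\|\cdot\|_1$. Its gradient $\nabla_s$ in $K_s$ is a combination of $J_1,J_2$ with coefficients at most $\vartheta_s$, plus a matrix of Frobenius norm at most $\vartheta_s$, where $\sum_s\vartheta_s\le L$.
\end{lemma}
\begin{proof}
Differentiating a cutoff produces factors $\Phi^{p_0-j}$ with $j\le4$. If the ball meets the support, H\"older's inequality gives $\sum_\Phi(|\Phi|+N^{-\gamma/2})^{p_0-j}\lesssim N^{5j/p_0}$. This proves (i). By Duhamel's formula and H\"older's inequality, the $j$-th derivative of $\Phi_0$ is $O(N^{3\e(j-1)})$ with respect to the operator norm, and its gradient has bounded trace norm. The trace observables are linear or quadratic in $K_s$, and $\|K_s\|_F\lesssim1$ on the support. Now (ii) follows from (i).
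\end{proof}

With $T_s=N^{-2/3}G_s\nabla_sG_s$ we have
\begin{equation}\label{T}
dF=-\sum_s\Tr T_s\,dH_s,\qquad|\langle\bu,T_s\bv\rangle|\lesssim\vartheta_sN^{-2/3}|G_s\bu||G_s\bv| .
\end{equation}

\medskip\noindent{\bf Changing one entry.} Let $\ff=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Given a site $(i,\mu)$, we regard $2\times2$ matrices as supported on $\{i,\mu\}$. Replacing $H$ by $H+\xi\ff$ changes $G$ into
\begin{equation}\label{tmat}
G-G\,t(\xi,g)\,G,\qquad g=G[\{i,\mu\}],\quad t(\xi,g)=\xi\ff(1+\xi g\ff)^{-1}.
\end{equation}
We write $F(\xi)$ for $F[H_s+\xi\ff]$, and $\partial$ for the derivative in $\xi$. Put
\begin{equation}\label{r}
r(\xi,g)=t(\xi,g)-\xi\ff+\xi^2\ff g\ff=\xi^3\ff g\ff g\ff\,(1+\xi g\ff)^{-1}.
\end{equation}
Let $g^0=\diag(\pi_i(s),\pi_\mu(s))$, $t^0=t(\xi,g^0)$ and $r^0=t^0-\xi\ff+\xi^2\ff g^0\ff$. In case (a) only, we replace $t^0$ by $0$ when $|\xi|>c_0$, where $c_0$ is a small constant fixed in Section \ref{s6}. In cases (b) and (c) we have $\pi_i\pi_\mu\le-c$ and $r^0_{ii}=-\xi^4\pi_i\pi_\mu^2/(1-\xi^2\pi_i\pi_\mu)$. In all cases,
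$$\|t^0\|\lesssim1,\qquad r^0_{i\mu}\lesssim w_3,\qquad r^0_{ii},\,r^0_{\mu\mu}\lesssim w_4,\qquad\text{where } w_j=\min(|\xi|^j,\xi^2).$$

\medskip\noindent{\bf Revealing the entries.} Interleave dyadic blocks of the two tails of the quantile function of $x$. This gives a measurable function $x(\cdot)$ on $(0,1)$ that has the law of $x$ under Lebesgue measure and, by Markov's inequality, satisfies $x(u)\lesssim N^{-1/2}u^{-1/\alpha}$. We realize $x_{i\mu}=x(U_{i\mu})$ with independent uniform variables $U_{i\mu}$. At time $u$, a site is \emph{occupied} if $U_{i\mu}\le u$, and \emph{empty} otherwise. Let $\bar x(u)$ be the mean of $x(\cdot)$ over $(u,1)$. Define the matrix $E^u$ to equal $x_{i\mu}$ at occupied sites and $\bar x(u)$ at empty sites. Its entries are centered martingales. An empty site jumps by $\xi(u)=x(u)-\bar x(u)$ at rate $(1-u)^{-1}$, and $\bar x'=-\xi/(1-u)$. Put
$$v(u)=N\,\E(E^u_{i\mu})^2=N\int_0^u\xi^2,\qquad\sigma_u^2=1-v(u),\qquad u_*=N^{-2/3-\gamma}.$$
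For $u\le u_*$ we have $\bar x(u)\lesssim N^{-1/2}u^{5/8}$ and
\begin{equation}\label{xi}
\xi(u)\lesssim N^{-1/2}u^{-3/8},\qquad v(u)\lesssim u^{1/4},\qquad\int_0^{u_*}|\xi|^\alpha\,du\lesssim N^{-4/3-\gamma}.
\end{equation}
By the choice of $\gamma$, $|x(u)-\bar x(u_*)|\le y_*:=N^{-1/4-\gamma}$ for $u>u_*$.

The \emph{counterterm} is the diagonal matrix
$$D_s^u=-\sum_{(i,\mu)}\int_0^u\diag r^0\,du',\qquad\text{with }\xi=\xi(u').$$
Put $D_s=D_s^{u_*}$ and
$$c_b(s)=\frac{\Tr J_b\Pi(s)^2D_s}{\Tr J_b\Pi(s)^2M},\qquad C_s=(c_1(s)J_1+c_2(s)J_2)M-D_s .$$
Since $w_4\le|\xi|^\alpha$, we have
\begin{equation}\label{C}
\|D^u_s\|+\|C_s\|+|c_b(s)|\lesssim N^{-1/3-\gamma},\qquad\Tr J_b\Pi(s)^2C_s=0\quad(b=1,2).
\end{equation}

\subsection{Main tools}

\begin{proposition}[Gaussian rigidity]\label{rig}
For $H_s=\ul W-sM$, w.o.p.\ all trace observables are at most $N^{-\e/4}$ in modulus. Moreover, $m(z)-m_c(z)=o(1)$ w.o.p.\ for $\operatorname{Re}z\in[s_0,s_\circ]$ and fixed $\im z>0$.
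\end{proposition}

\begin{proposition}[Conditional isotropic law]\label{iso}
Let $s\in\cN$, $0\le\sigma\le1$ and $H_s=H^0+\sigma\ul W$, where $H^0$ is any deterministic real symmetric matrix such that $\hP=(H^0-\sigma^2S[m_c(s)])^{-1}$ has norm $O(1)$. Let $\bu,\bv$ be deterministic with $|\hP\bu|,|\hP\bv|\lesssim1$. Then, w.o.p.\ on $\Omega_s$,
$$|G_s\bu|^2\le LN^{1/3},\qquad|\langle\bu,(G_s-\hP)\bv\rangle|\le LN^{-1/3}.$$
\end{proposition}

No bound on $\|H^0\|$ is assumed, and $\bu,\bv$ may be long. The next three propositions are the steps of the comparison.

\begin{proposition}[Changing the covariance]\label{cov}
$\E F[\ul W-sM+C_s]=\E F[\ul W-sM]+o(1)$.
\end{proposition}

\begin{proposition}[Large entries]\label{large}
With $E=E^{u_*}$ and $\sigma=\sigma_{u_*}$,
$$\E F[\sigma\ul W+\ul E-sM+C_s+D_s]=\E F[\ul W-sM+C_s]+o(1).$$
\end{proposition}

\begin{proposition}[Small entries]\label{small}
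There is a random variable $\widetilde\chi\in[0,1]$, not depending on $\varphi$, such that
$$\E\,\widetilde\chi\,F[\ul X-sM+C_s+D_s]=\E F[\sigma\ul W+\ul E-sM+C_s+D_s]+o(1).$$
\end{proposition}

\section{Proof of Theorem \ref{main}}\label{s4}

Let $H_s=\ul X-sM+C_s+D_s$. Propositions \ref{cov}--\ref{small} give $\E\widetilde\chi F[H_s]=\E F[\ul W-sM]+o(1)$. By Proposition \ref{rig}, the cutoff on the right equals $1$ w.o.p. Taking $\varphi\equiv1$ shows that the product of the two cutoffs on the left tends to $1$ in probability. Hence $\P(\Omega)\to1$ for the family $(H_s)$, and for general $\varphi$,
\begin{equation}\label{psi}
\E\psi(\Phi_0)-\E^G\psi(\Phi_0)\to0,
\end{equation}
where $\E^G$ refers to the family $\ul W-sM$.

Put $\tilde s=((s-c_1)(s-c_2))^{1/2}$, $\lambda=((s-c_1)/(s-c_2))^{1/4}$ and $\Lambda=\lambda J_1+\lambda^{-1}J_2$. Then $H_s=\Lambda(\ul X-\tilde sM)\Lambda$, so
\begin{equation}\label{cong}
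M^{1/2}G_sM^{1/2}=\Lambda^{-1}(\ul Y-\tilde s)^{-1}\Lambda^{-1},\qquad\Lambda=I+O(N^{-1/3}).
\end{equation}
On $\Omega$, each point $\tilde s$ with $s\in\cN$ is therefore at distance at least $cN^{-2/3}$ from the singular values. The diagonal of $r^0$ is $O(w_4)$-Lipschitz in $g^0$. By Lemma \ref{det},
\begin{equation}\label{hold}
|c_b(s)-c_b(s')|\lesssim N^{-1/3-\gamma}|s-s'|^{1/2}.
\end{equation}
So consecutive points $\tilde s$ are within $O(N^{-1})$ of each other, and the last one exceeds $s_\circ$. Thus on $\Omega$ there is no singular value in $[\tilde s_0,s_\circ]$.

We next check that $\tilde s_0=s_0-\Delta_N+o(N^{-2/3})$. By \eqref{C} and \eqref{hold}, $\tilde s_0=s_0-(c_1(s_*)+c_2(s_*))/2+o(N^{-2/3})$. In case (a) all moments of order less than $4$ are finite, so $c_b(s_*)=o(N^{-2/3})$. In cases (b) and (c) we compare $D_{s_*}$ with $D$ in \eqref{shift}. Replacing $\xi(u)$ by $x(u)$ changes each entry by $O(N\int_0^{u_*}(|x|+|\xi|)|\bar x|)=O(u_*^{5/4})$. The range $u>u_*$ contributes $O(Ny_*^{4/3}\E|x|^{8/3})=O(N^{-2/3-\gamma})$. This proves the claim, and \eqref{empty} follows because $\e$ can be taken arbitrarily small.

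Finally, $\Phi_0$ is within $O(N^{-3\e}\log N)$ of the largest eigenvalue of $-M^{1/2}K_{s_0}M^{1/2}$. By \eqref{cong}, on $\Omega$ this eigenvalue equals $N^{-2/3}(\tilde s_0-\nu)^{-1}+O(N^{-1/3})$. Since $\psi'\lesssim N^{2\e}$,
$$\psi(\Phi_0)=\varphi\big(N^\e-N^{2/3}(\tilde s_0-\nu)\big)+o(1)=\varphi\big(N^{2/3}(\nu-s_*+\Delta_N)\big)+o(1).$$
The same holds for the Gaussian family, with $\tilde s=s$ and no shift. Now \eqref{psi} gives \eqref{univ}. \qed

\section{Proof of Propositions \ref{rig}--\ref{cov}: Gaussian $X$}\label{s5}

We will use the following device twice. To bound a $p$-th moment on the event $\{\chi_*=1\}$, where $\chi_*$ is a smooth cutoff, we integrate by parts under the measure $\E'[\,\cdot\,]=\E[\chi_*^\ell\,\cdot\,]$. Put $\e'=\e/10$. A derivative that falls on $\chi_*^\ell$ leaves the factor $\chi_*^{\ell-1}$, which is at most $N^{\e'}\chi_*^\ell$ where $\chi_*\ge N^{-\e'}$. The remaining region contributes $O(N^{Cp-\e'(\ell-1)})$. This is negligible for large $\ell$, and we omit it.

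\subsection{Proof of Proposition \ref{rig}}

Let $z=s+\ii\eta$ with $s\in[s_0,s_\circ+N^{-1/4}]$ and $N^{-2/3}\le\eta\le\eta_0$, where $\eta_0$ is a large constant. Write $G=(\ul W-zM)^{-1}$, $\delta=m-m_c$ and $\beta=|1-a_1a_2|\gtrsim\varkappa$. Put
$$h=\frac\eta\varkappa+\frac{N^{2\e'}}{\varkappa(N\eta)^2},\qquad\lambda=\frac{N^{\e'}}{N\eta}\sqrt{\frac h\varkappa}.$$
Since $N\eta\varkappa\ge N^{\e/2}$, we have $\lambda\le h\lesssim\varkappa$ and $\lambda=o(\varkappa)$. On $\{|\delta|\le2\lambda\}$ the matrix $\Pi[m]=-(zM+S[m])^{-1}$ is bounded and $\im m_b\lesssim h$. The identity $\im G=\eta GMG^*$ then gives $\|G\|_F^2\lesssim Nh/\eta$, and always $\|G\|\lesssim1/\eta$.

Let $d_b=m_b-N^{-1}\Tr J_b\Pi[m]$ and $P_b=d_b+a_bd_{\bar b}$. Since $d_b=\delta_b-a_b\delta_{\bar b}+O(|\delta|^2)$,
\begin{equation}\label{P}
P_b=(1-a_1a_2)\delta_b+O(|\delta|^2),\qquad|\nabla_mP_b|\lesssim\beta .
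\end{equation}
On the other hand, $G-\Pi[m]=-\Pi[m](\ul W+S[m])G$. So $P_b=N^{-1}\Tr Z(m)(\ul W+S[m])G$, where $Z(m)$ is block diagonal, and bounded together with its gradient. Multiply by a smooth function $f(m)$ and integrate by parts in $W$. For $a,a'$ in opposite blocks, the derivative of $(GZ)_{a'a}$ through $G$ is $-G_{a'a'}(GZ)_{aa}-G_{a'a}(GZ)_{a'a}$. The first term cancels $S[m]$. The derivatives of $m$ in the entries of $W$ have $\ell^2$-norm $O(\|G^2\|_F/N)$. Hence
$$|\E fP_b|\lesssim\E\Big[|f|\frac{\|G\|_F^2}{N^2}+(|f|+|\nabla f|)\frac{\|G\|\|G\|_F^2}{N^3}\Big].$$
Take $\chi_*=\chi(|\delta|^2/\lambda^2)$ and $f=\chi_*^\ell\overline{P_b}|P_b|^{2p-2}$. Then
$$\E'|P_b|^{2p}\lesssim\Big(\frac h{N\eta}+\frac{N^{\e'}h}{\lambda(N\eta)^2}\Big)\E'|P_b|^{2p-1}+\frac{\beta h}{(N\eta)^2}\E'|P_b|^{2p-2}.$$
The bracket is $O(\sqrt{\beta h}/(N\eta))$, so the $L^{2p}$ norm of $P_b$ is of this order too. By Markov's inequality and \eqref{P}, w.o.p.\ on $\{|\delta|\le\lambda\}$ we have $|\delta|\lesssim N^{-\e'/2}\lambda$.

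At $\eta=\eta_0$, both $|\delta|$ and $\|\Pi[m]\|$ are deterministically $O(1/\eta_0)$, and $\beta\ge1/2$. So the same argument applies there without a cutoff. Decreasing $\eta$ in steps of $N^{-10}$, we conclude that $|\delta|\le\lambda$ w.o.p.\ for all $\eta\in[N^{-2/3},\eta_0]$. This gives the second assertion.

At $\eta=N^{-2/3}$ we obtain $\im m_b\lesssim h\lesssim N^{-1/3-0.3\e}=o(1/(N\eta))$. Therefore $M^{-1/2}\ul WM^{-1/2}$ has no eigenvalue within $\eta$ of $s$. It follows that $\|G(s)\|_F^2\lesssim\|G(z)\|_F^2\lesssim N^{4/3-0.3\e}$ and $|m(s)-m(z)|\lesssim\eta\|G(z)\|_F^2/N\lesssim h$. Also $|m_c(s)-m_c(z)|\lesssim h$ by Lemma \ref{det}. This proves the first assertion. \qed

\subsection{Proof of Proposition \ref{iso}}

We drop the index $s$. Call a deterministic vector $\bu$ \emph{tame} if $|\hP\bu|\le1$. Unit vectors are tame up to a constant factor. Let $\chi_*$ be the product of $\chi(\Phi^2/9)$ over the three trace observables at $s$. On its support \eqref{good} holds. The derivative $\mathrm D_\Theta$ in a direction $\Theta$ of $H$ satisfies $\mathrm D_\Theta G=-G\Theta G$ and $\mathrm D_\Theta\chi_*\lesssim N^{-2/3}\|G\Theta G\|_1$.

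For tame $\bu,\bv$, put $\bw=\hP\bv$, $\bw_b=J_{\bar b}\bw$ and $\mathcal V=\sigma\ul W+\sigma^2S[m_c]$. Since $G=\hP-G\mathcal V\hP$,
$$\zeta:=\langle\bu,(G-\hP)\bv\rangle=-\langle G\bu,\mathcal V\bw\rangle,\qquad\omega:=|G\bv|^2=\langle G\bv,\bw\rangle-\langle G^2\bv,\mathcal V\bw\rangle .$$
The same identity shows that all moments of $\zeta$ and $\omega$ under $\E'$ are polynomially bounded, uniformly in tame vectors. Write $\Theta(\bu,\bv)=\bu\bv^*+\bv\bu^*$. For a random vector $\bx$ and a scalar $f$, Gaussian integration by parts reads
\begin{equation}\label{ibp}
\E f\langle\bx,\sigma\ul W\bw\rangle=\frac{\sigma^2}N\sum_b\E\Big[\mathrm D_{\Theta(J_b\bx,\bw_b)}f+f\sum_{a\in\cI_b}\mathrm D_{\Theta(\be_a,\bw_b)}\bx_a\Big].
\end{equation}
Below, $\cY$ stands for a finite sum of products $|G\bu'||G\bv'|$, and $\Gamma$ for a finite sum of terms $|\langle\bu',G\bw'\rangle|$, with $\bu',\bv'$ tame and $\bw'$ deterministic, $|\bw'|\le1$.

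Take first $\bx=G\bu$. Then $\mathrm D_{\Theta(\be_a,\bw_b)}\bx_a=-G_{aa}\langle\bw_b,\bx\rangle-(G\bw_b)_a\bx_a$. The first term gives $-\sigma^2\langle\bx,S[m]\bw\rangle$ in \eqref{ibp}, which cancels the second part of $\mathcal V$ up to $O(N^{-1/3}\Gamma)$. The second term gives $O(\cY/N)$. In the direction $\Theta=\Theta(J_b\bx,\bw_b)$ we have $\mathrm D_\Theta\zeta\lesssim\Gamma\cY$ and $\mathrm D_\Theta\chi_*\lesssim N^{-2/3}\|G\|\cY\lesssim\cY$. Hence, for even $p$,
\begin{equation}\label{m1}
\E'\zeta^p\le L\,\E'\Big[\big(N^{-1/3}\Gamma+N^{-1}\cY\big)|\zeta|^{p-1}+N^{-1}\Gamma\cY\,\zeta^{p-2}\Big].
\end{equation}

Take next $\bx=G^2\bv$. Now
$$\mathrm D_{\Theta(\be_a,\bw_b)}\bx_a=-G_{aa}\langle\bw_b,\bx\rangle-(G\bw_b)_a\bx_a-(G^2)_{aa}\langle\bw_b,G\bv\rangle-(G^2\bw_b)_a(G\bv)_a .$$
The first term cancels as before, up to $O(N^{-1/3}\cY)$. The others give $O(\|G\|\cY/N+\|G\|_F^2\Gamma/N)$. In the direction $\Theta=\Theta(J_b\bx,\bw_b)$ we have $\mathrm D_\Theta\omega\lesssim(\|G\|^2\Gamma+\|G\|\cY)\omega$ and $\mathrm D_\Theta\chi_*\lesssim N^{-2/3}\|G\|^2\cY$. By \eqref{good},
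\begin{equation}\label{m2}
\E'\omega^p\le L\,\E'\big[(N^{1/3}\Gamma+N^{-1/3}\cY)\,\omega^{p-1}\big].
\end{equation}

Let $\Lambda_1$ and $\Lambda_2$ be the suprema, over tame vectors, of the $L^p$ norms of $\zeta$ and $\omega$ under $\E'$. The norms of $\Gamma$ and $\cY$ are $O(1+\Lambda_1)$ and $O(\Lambda_2)$. By H\"older's inequality, \eqref{m2} gives $\Lambda_2\le LN^{1/3}(1+\Lambda_1)$. Inserting this in \eqref{m1} gives $\Lambda_1\le LN^{-1/3}(1+\Lambda_1)$. Thus $\Lambda_1\le LN^{-1/3}$ and $\Lambda_2\le LN^{1/3}$, with an exponent in $L$ that does not depend on $p$. Markov's inequality concludes the proof. \qed

\subsection{Proof of Proposition \ref{cov}}

Consider $H_s=\ul W-sM+\theta C_s$ for $\theta\in[0,1]$. Proposition \ref{iso} applies with $\hP=\Pi+O(N^{-1/3})$. In particular, for each deterministic matrix $Z$, w.o.p.\ on $\Omega$,
\begin{equation}\label{avg}
N^{-1}\Tr ZG_s=N^{-1}\Tr Z\Pi+O(LN^{-1/3}\|Z\|).
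\end{equation}
Put $R_s=G_s\nabla_sG_s$, so that $\|R_s\|_1\lesssim\vartheta_sN^{4/3}$. By \eqref{T}, the derivative of $\E F$ in $\theta$ is $-N^{-2/3}\sum_s\E\Tr C_sR_s$. Let $\mathfrak c=N^{-1/3-\gamma}$. It suffices to show that $\sum_s\E\Tr C_sR_s\lesssim LN\mathfrak c$.

Drop the index $s$ and put $Z=C\Pi$, which is block diagonal. From $G=\Pi-\Pi(\ul W+S[m_c]+\theta C)G$ we get
$$\Tr CR=\Tr Z\nabla G-\theta\Tr ZCR-\Tr Z(\ul W+S[m_c])R .$$
The first term is $O(\vartheta N\mathfrak c)$ by Lemma \ref{smooth}(ii), \eqref{good} and \eqref{avg}. The second is $O(\vartheta N^{4/3}\mathfrak c^2)$. In the third we integrate by parts. This produces $N^{-1}\sum\partial_{aa'}(G\nabla GZ)_{a'a}$, summed over $a,a'$ in opposite blocks. The derivative equals
$$-G_{a'a'}(RZ)_{aa}-R_{a'a'}(GZ)_{aa}-G_{a'a}(RZ)_{a'a}-R_{a'a}(GZ)_{a'a}+\big(G(\partial_{aa'}\nabla)GZ\big)_{a'a}.$$
The first of these five terms cancels $S[m_c]$ up to $O(N^{-1/3}\|RZ\|_1)=O(\vartheta N\mathfrak c)$. The second gives $-\sum_b\Tr(J_{\bar b}R)\,N^{-1}\Tr(J_bGC\Pi)$. This is $O(L\vartheta N\mathfrak c)$ by \eqref{avg} and the trace condition in \eqref{C}. The next two give $O(N^{-1}\|G\|_F\|R\|_F\mathfrak c)=O(\vartheta N\mathfrak c)$.

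After summation over $s$, the last term is the second derivative of $F$ in $(K_s)$, evaluated on $(\partial_{aa'}K_s)_s$ and on the symmetric parts of $G_sZ_s\be_a(G_s\be_{a'})^*$. By Proposition \ref{iso}, their trace norms are $O(LN^{-1/3})$ and $O(LN^{1/3}\mathfrak c)$. By Lemma \ref{smooth}, this term contributes $O(N^{-1}\cdot N^2\cdot L\mathfrak c)$. Since $\sum_s\vartheta_s\le L$, the proof is complete. \qed

\section{Proof of Proposition \ref{large}: large entries}\label{s6}

For $u\le u_*$ we consider $H_s^u=\sigma_u\ul W+\ul E^u-sM+C_s+D^u_s$. Conditionally on $E^u$, this is a matrix of the form considered in Proposition \ref{iso}, with
\begin{equation}\label{hP}
\hP_s=\big(\Pi(s)^{-1}+\ul E^u+R_s\big)^{-1},\qquad R_s=C_s+D_s^u+v(u)S[m_c(s)].
\end{equation}
Note that $\|R_s\|\lesssim N^{-1/3}+v(u)$.

\subsection{Admissible configurations}

The signs of $\Pi$ enter through the boundedness of $\hP_s$. Let $\delta=1/50$, and let $c_1,c_2$ be small constants. Let $I\subset\cI_1$ and $I'\subset\cI_2$ be the sets of rows and columns that contain an occupied site with $|x_{i\mu}|>c_1$. Define $\cA_u$ to be the following event.
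\begin{itemize}
\item[(A1)] Each row and each column contains at most three occupied sites with $|x_{i\mu}|>N^{-\delta}$.
\item[(A2)] In case (a), $I$ is empty. In cases (b) and (c), $\varsigma\Pi(s)[I]\ge c_2$ and $-\varsigma\Pi(s)[I']\ge c_2$ for all $s\in\cN$.
\end{itemize}
These events decrease in $u$. On $\cA_u$, a jump at an empty site is \emph{admissible} if (A1) and (A2) still hold after it.

\begin{lemma}\label{adm}
There are constants $c_2$ and $C_*$, depending only on $\tau$, such that the following holds for every sufficiently small $c_1$. We have $\P(\cA_{u_*})\to1$. For each $u\le u_*$, w.o.p.\ on $\cA_u$, the bound $\max_s\|\hP_s\|\le C_*$ holds both before and after any admissible jump. Whenever this bound holds,
\begin{equation}\label{ell1}
\sum_a|(\hP_s)_{aa}-\pi_a(s)|\lesssim N^{2/3}+Nv(u)+\|E^u\|_F^2 .
\end{equation}
\end{lemma}
\begin{proof}
We have $N\P(|x|>N^{-\delta})\lesssim N^{-1/3+3\delta}$. So (A1) fails with probability $O(N^{1-4/3+12\delta})=o(1)$. In case (a), $\P(I\ne\emptyset)\lesssim N^2\P(|x|>c_1)\to0$.

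In the other cases, the rows belong to $I$ independently, with probability $\varrho\lesssim N\P(|x|>c_1)$. By H\"older continuity it suffices to check (A2), with $2c_2$, at a bounded number of points $s$. Normalize $\varsigma\Pi_1(s)$ to have unit diagonal, and let $Z$ be its off-diagonal part. Then $\|Z\|\lesssim1$. In case (b) we have $N\varrho^2\to0$, so $\E\|Z[I]\|_F^2\lesssim N\varrho^2\to0$.

In case (c) we have $N\varrho^3\to0$ and $\max|Z_{ij}|\le1-c$. The expected squared Frobenius norm of the off-diagonal part of $Z[I]^2$ is at most
$$\varrho^4\|Z^2\|_F^2+\varrho^3\sum_{i,j,k}Z_{ij}^2Z_{jk}^2\lesssim N\varrho^3 .$$
The diagonal entries satisfy $\sum_{j\in I}Z_{ij}^2\le\max_jZ_{ij}^2+Q_i^{1/2}$, where $Q_i=\sum_{j\ne k\in I}Z_{ij}^2Z_{ik}^2$, and $\E\sum_{i\in I}Q_i\lesssim N\varrho^3$. Hence $\|Z[I]\|\le1-c+o(1)$ in probability. The columns are treated in the same way. This proves $\P(\cA_{u_*})\to1$.

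Split $E^u=E'+E''+E'''$, where $E'$ contains the entries larger than $c_1$ in modulus, and $E''$ those between $N^{-\delta}$ and $c_1$. By (A1), $\|E''\|\le3c_1$. The entries of $E'''$ are i.i.d.\ and bounded by $N^{-\delta}$, with second moment $O(N^{-7/6})$ and mean $O(N^{-4/3+2\delta})$. So $\|E'''\|=o(1)$ w.o.p.\ by the matrix Bernstein inequality \cite{Tro}, and one jump does not affect this. It remains to bound $(\Pi^{-1}+\ul E')^{-1}$ independently of $c_1$. In case (a) this matrix is $\Pi$. Otherwise, let $P=\Pi[I\cup I']$. By the Woodbury identity, it equals $\Pi-\Pi t\Pi$, where
$$t=P^{-1}-P^{-1}(P^{-1}+\ul E')^{-1}P^{-1}$$
is supported on $I\cup I'$. By (A2), the symmetric part of $\varsigma(J_1-J_2)(P^{-1}+\ul E')$ on $I\cup I'$ is at least $\|\Pi\|^{-1}$, because $\ul E'$ contributes only to the antisymmetric part. Thus $\|t\|\lesssim1$, however large $E'$ is.

Finally, with $\mathcal V=\ul E^u+R_s$ we have $\hP=\Pi-\Pi\mathcal V\Pi+\Pi\mathcal V\hP\mathcal V\Pi$. Since $\Pi\ul E^u\Pi$ has zero diagonal, \eqref{ell1} follows.
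\end{proof}

We now fix $c_0=1/(10C_*)$ and a sufficiently small $c_1\le c_0/2$. In case (a), every jump with $|\xi|>c_0$ is inadmissible.

\begin{lemma}\label{jump}
W.o.p.\ on $\cA_u$, the following holds for each admissible jump. If $\Omega$ holds before or after the jump, then the jump changes each $K_s$ by at most $LN^{-1/3}$ in trace norm.
\end{lemma}
\begin{proof}
Condition on $E^u$. By symmetry, we may assume that $\Omega$ holds before the jump. Let $\hP$ and $\hP'$ be the matrices \eqref{hP} before and after it. Choose a basis of the span of $\be_i,\be_\mu$, forming the columns of a matrix $O$, such that $\hP O$ has orthonormal columns. Write $\xi\ff=OZO^*$. Then
$$\hP-\hP'=\hP O\,(Z^{-1}+O^*\hP O)^{-1}O^*\hP ,$$
so the inverse on the right has norm at most $2C_*$. By Proposition \ref{iso}, $O^*GO=O^*\hP O+o(1)$ and $\|GO\|^2\le LN^{1/3}$. The same identity for $G$ gives the claim.
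\end{proof}

\subsection{The generator}

Let $f(u)=\E\,\mathbf 1_{\cA_u}F[H_s^u]$. By Lemma \ref{adm}, we must show that $f(u_*)-f(0)\to0$. For an empty site and $\xi=\xi(u)$, put
$$\mathcal R=\mathbf 1_{\rm adm}F(\xi)-F-\xi\,\partial F-\tfrac12\xi^2\partial^2F ,$$
where $\mathbf 1_{\rm adm}$ indicates that the jump is admissible. Dynkin's formula for $E^u$, Gaussian integration by parts and \eqref{T} give, for almost every $u$,
\begin{equation}\label{gen}
f'(u)=\E\,\mathbf 1_{\cA_u}\Big[\frac1{1-u}\sum_{\rm empty}\Big(\mathcal R+\frac{\xi^2}2\partial^2F\Big)-\sum_{\rm all}\frac{\xi^2}2\partial^2F+\sum_{\rm all}\sum_s\Tr T_s\diag r^0_s\Big].
\end{equation}
The integrand is at most $N^C(1+\xi^2)$, so we may discard the exceptional events in Proposition \ref{iso} and Lemmas \ref{adm} and \ref{jump}. Outside $\Omega$ the integrand then vanishes, by Lemma \ref{jump}. On $\Omega$, let $g_s$ and $\hat g_s$ be the submatrices of $G_s$ and $\hP_s$ on $\{i,\mu\}$. We have
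\begin{equation}\label{Tb}
\|g_s-\hat g_s\|\le LN^{-1/3},\qquad|G_s\be_a|^2\le LN^{1/3},\qquad|\langle\bu,T_s\bv\rangle|\le L\vartheta_sN^{-1/3}
\end{equation}
for any $N^C$ pairs of unit vectors determined by $E^u$. In particular, $\partial^2F\lesssim LN^{-1/3}$.

\begin{lemma}\label{rem}
There are symmetric $2\times2$ matrices $\hat r_s$, determined by $E^u$, with the same diagonal as $r^0_s$ and with off-diagonal entries $O(w_3)$, such that
$$\Big|\mathcal R+\sum_s\Tr T_s\hat r_s\Big|\lesssim(1-\mathbf 1_{\rm adm})+LN^{-2/3}w_3+LN^{-1/3}\sum_s\vartheta_s\Big(w_3|(\hP_s)_{i\mu}|+w_4\sum_{a\in\{i,\mu\}}|(\hP_s)_{aa}-\pi_a|\Big).$$
\end{lemma}
\begin{proof}
Suppose first that $|\xi|\le c_0$. By \eqref{tmat} and \eqref{Tb}, the change of $K_s$ and its derivatives in $\xi$ are $O(LN^{-1/3})$ in trace norm. By Lemma \ref{smooth}(ii), the function
$$\xi\mapsto F(\xi)+\sum_s\Tr T_s\,t(\xi,g_s)$$
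has second and third derivatives $O(LN^{-2/3})$ on $[-c_0,c_0]$. Taylor's formula gives
$$\mathcal R=-\sum_s\Tr T_s\,r(\xi,g_s)+O\big(L|\xi|^3N^{-2/3}+1-\mathbf 1_{\rm adm}\big).$$
By \eqref{r}, replacing $g_s$ by $\hat g_s$ costs another $O(L|\xi|^3N^{-2/3})$. We give $\hat r_s$ the off-diagonal entries of $r(\xi,\hat g_s)$. The diagonal entries of $\ff g\ff g\ff$ are $O(|g_{i\mu}|)$. So the diagonal of $r(\xi,\hat g_s)$ differs from that of $r^0_s$ by $O(|\xi|^3|(\hP_s)_{i\mu}|+\xi^4\|\hat g_s-g_s^0\|)$. This proves the claim in this case.

Suppose now that $|\xi|>c_0$, so that $w_3$ and $w_4$ are comparable to $\xi^2$. Take $\hat r_s=r^0_s$. As above,
$$\xi\partial F+\tfrac12\xi^2\partial^2F=-\sum_s\Tr T_s(\xi\ff-\xi^2\ff g^0_s\ff)+O\Big(L\xi^2N^{-1/3}\Big(N^{-1/3}+\sum_s\vartheta_s\|g_s-g^0_s\|\Big)\Big).$$
It remains to estimate $\mathbf 1_{\rm adm}F(\xi)-F+\sum_s\Tr T_st^0_s$. This is $O(1)$ for an inadmissible jump. For an admissible one we are in case (b) or (c), and Lemmas \ref{jump} and \ref{smooth} give
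$$F(\xi)-F=-\sum_s\Tr T_s\,t(\xi,g_s)+O(LN^{-2/3}),\qquad\Tr T_s\,t(\xi,g_s)\lesssim L\vartheta_sN^{-1/3}.$$
We have $t(\xi,g)=(\ff/\xi+g)^{-1}$, and $t^0$ is bounded. Hence $\|t(\xi,g_s)-t_s^0\|\lesssim\|g_s-g^0_s\|$ when the right side is small. Otherwise we use the last display. In both situations $\Tr T_s(t(\xi,g_s)-t^0_s)\lesssim L\vartheta_sN^{-1/3}\|g_s-g_s^0\|$. The claim follows from \eqref{Tb}.
\end{proof}

We insert Lemma \ref{rem} in \eqref{gen} and collect the terms.
\begin{itemize}
\item The diagonal of $\hat r_s$ cancels the counterterm, and the two terms $\partial^2F$ cancel each other, up to the difference between $(1-u)^{-1}\sum_{\rm empty}$ and $\sum_{\rm all}$. Each summand is $O(L\xi^2N^{-1/3})$, and on average $uN^2$-order many sites are occupied. So the error is $O(LN^{5/3}u\xi^2)$.
\item The off-diagonal entries of the $\hat r_s$ form an $n\times N$ matrix determined by $E^u$. Its entries are $O(w_3)$, so its trace norm is $O(N^{3/2}w_3)$. By its singular value decomposition and \eqref{Tb}, these entries contribute $O(LN^{7/6}w_3)$. So does the term $|(\hP_s)_{i\mu}|$, because $\sum_{i,\mu}|(\hP_s)_{i\mu}|\lesssim N^{3/2}$.
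\item By \eqref{ell1} and $\E\|E^u\|_F^2\lesssim Nv(u)$, the term with $w_4$ contributes $O(LN^{5/3}w_4(N^{-1/3}+v(u)))$.
\item The integral over $u$ of $\E\mathbf 1_{\cA_u}(1-u)^{-1}\sum_{\rm empty}(1-\mathbf 1_{\rm adm})$ is the probability $1-\P(\cA_{u_*})=o(1)$.
\end{itemize}
By \eqref{xi}, $v(u)\lesssim u^{1/4}\lesssim N^{-1/3}|\xi|^{-2/3}$. This is where the order of revealing is used. Moreover, $w_4\le w_3\le|\xi|^\alpha$ and $w_4|\xi|^{-2/3}\le|\xi|^\alpha$. Therefore
$$|f(u_*)-f(0)|\le L\int_0^{u_*}\big(N^{4/3}|\xi|^\alpha+N^{5/3}u\xi^2\big)\,du+o(1)\le LN^{-\gamma}+o(1).$$
This proves Proposition \ref{large}. \qed

\section{Proof of Proposition \ref{small}: small entries}\label{s7}

Condition on $E=E^{u_*}$ and on the occupied set. With probability $1-o(1)$, we have $\max_s\|\hP_s\|\le C_*$, and each row and column has $O(u_*N)$ occupied sites. We work on this event, and put $\widetilde\chi=0$ outside it. The entries of $X'=X-E$ are independent and centered, and vanish at occupied sites. At empty sites they are identically distributed and bounded by $y_*$, with variance $\sigma^2/(N(1-u_*))$. Since $\E|x|^{8/3}\lesssim N^{-4/3}$, their third and fourth moments satisfy
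\begin{equation}\label{mom}
\kappa_3\lesssim N^{-17/12-\gamma/3},\qquad\kappa_4\lesssim N^{-5/3-\gamma}.
\end{equation}

Without a Gaussian component, Proposition \ref{iso} is no longer available, so we add its conclusions to the test function. For $s\in\cN$, let $\bv_b=N^{-1/2}\sum_{a\in\cI_b}(\hP_s)_{aa}\be_a$. For $\bu,\bv\in\{\be_a:a\in\cI\}\cup\{\bv_1,\bv_2\}$, introduce the \emph{entry} and \emph{norm observables}
$$N^{1/4}\langle\bu,(G_s-\hP_s)\bv\rangle,\qquad L_0^{-1}N^{-1/3}|G_s\bu|^2 ,$$
where $L_0$ is $N^\e$ times the factor $L$ in Proposition \ref{iso}. Let $\widetilde\chi=\chi(\sum\Phi^{p_0})$, summed over these observables, and let $\widetilde F=\widetilde\chi F$. Consider
$$H_s=\sqrt\theta\,\ul X'+\sqrt{1-\theta}\,\sigma\ul W+\ul E-sM+C_s+D_s,\qquad\theta\in[0,1].$$
At $\theta=0$, Proposition \ref{iso} shows that $\widetilde F=F$ w.o.p. It thus suffices to prove that $\frac d{d\theta}\E\widetilde F=o(1)$ uniformly. By the cumulant expansion \cite{LP}, this derivative equals
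\begin{equation}\label{cum}
\sum_{\rm all}\frac{\E(X'_{i\mu})^2-\sigma^2/N}2\,\E\,\partial^2\widetilde F+\frac{\sqrt\theta\kappa_3}4\sum_{\rm empty}\E\,\partial^3\widetilde F+O\Big(\kappa_4\sum_{\rm all}\E\sup_{|\xi|\le2y_*}|\partial^4\widetilde F(\xi)|\Big).
\end{equation}
All bounds below are deterministic.

\subsection{Derivatives of the observables}

Suppose that all trace, entry and norm observables are at most $3$ in modulus. Then $\langle\bu,G_s\bv\rangle\lesssim1$ and $|G_s\bu|^2\le LN^{1/3}$ for the vectors above. To an observable $\Phi$ at $s$, involving the vectors $\bu,\bv$, associate
$$\phi_a=N^{-1/3}+|(G\bu)_a|+|(G\bv)_a|+\varpi_a,\qquad\varpi_a=|(\hP\bu)_a|+|(\hP\bv)_a| .$$
For a norm observable we take $\bv=\bu$. For $\Phi_0$ and the trace observables we take $\bu=\bv=0$. At a site, put
$$h=\phi_i+\phi_\mu,\qquad\rho_1=h+N^{1/4}\varpi_i\varpi_\mu,\qquad\rho_2=h+N^{1/4}(\varpi_i^2+\varpi_\mu^2).$$
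Note that $\rho_1\le\rho_2\lesssim N^{1/4}$.

By \eqref{tmat}, after a change of the entry $(i,\mu)$ the observable is a function $\Phi(t)$ of the $2\times2$ matrix $t=t(\xi,g)$. For $\Phi_0$ and for trace and norm observables, the first derivative in $t$ is $O(Lh)$, and the higher derivatives are $O(Lh^2)$. This follows from the proof of Lemma \ref{smooth} in the first two cases, and by expanding $|G\bu-GtG\bu|^2$ in the third. An entry observable is affine in $t$, with coefficients $N^{1/4}(G\bu)_a(G\bv)_{a'}$ for $a,a'\in\{i,\mu\}$. Since the entry observables are bounded, replacing $G$ by $\hP$ changes these coefficients by $O(h)$. Also $\partial t=\ff+O(|\xi|)$ and $y_*\rho_2\lesssim h$. Hence, for every observable and $|\xi|\le2y_*$,
\begin{equation}\label{env}
\partial\Phi\lesssim L\rho_1,\qquad\partial^j\Phi\lesssim L\rho_2\quad(j=2,3,4).
\end{equation}

In particular, such a change moves each observable by at most $Ly_*N^{1/4}\le N^{-\gamma/2}$. So whenever a term in \eqref{cum} is nonzero, our assumption on the observables holds at $\xi=0$. By the chain rule and Lemma \ref{smooth}(i), $\partial^j\widetilde F$ is a sum of products of derivatives of observables, of total order $j$. The coefficients are dominated by weights that do not depend on the site and have sum at most $L$. It therefore suffices to sum each such product over the sites.

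We have $\phi_a\lesssim1$, $\sum_a\phi_a^2\le LN^{1/3}$, $\sum_a\phi_a\le LN^{2/3}$ and $\sum_a\varpi_a^2\lesssim1$. These bounds give
\begin{equation}\label{sums}
\sum_{\rm all}\rho_1^j\le LN^{4/3}\ (j=2,3,4),\quad\sum_{\rm all}\rho_2\le LN^{5/3},\quad\sum_{\rm all}\rho_2^2\le LN^{3/2},\quad\sum_{\rm occ}(\rho_2+\rho_1^2)\le LN^{1-\gamma}.
\end{equation}
The last bound uses that each row and column has $O(N^{1/3-\gamma})$ occupied sites.

\subsection{Conclusion of the proof}

\emph{Second order.} The variances differ by at most $1/N$ at occupied sites, and by $O(u_*/N)$ at empty sites. By \eqref{env} and \eqref{sums}, the first term of \eqref{cum} is $O(LN^{-\gamma})$.

\emph{Fourth order.} The products have the forms $\rho_2$, $\rho_1\rho_2$, $\rho_2\rho_2$, $\rho_1\rho_1\rho_2$ and $\rho_1\rho_1\rho_1\rho_1$, where the factors may belong to different observables. By H\"older's inequality and \eqref{sums}, each has sum at most $LN^{5/3}$. By \eqref{mom}, the last term of \eqref{cum} is $O(LN^{-\gamma})$.

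\emph{Third order.} By \eqref{mom}, we need the bound $LN^{17/12}$. The products $\rho_1\rho_1\rho_1$ and $\rho_1\rho_2$ have sums at most $LN^{4/3}$ and $L(N^{4/3}N^{3/2})^{1/2}=LN^{17/12}$. It remains to bound $\sum_{\rm empty}\partial^3\Phi$ for a single observable. By the last bound in \eqref{sums}, we may sum over all sites. At $\xi=0$, \eqref{r} gives $\partial^3t=6G_{ii}G_{\mu\mu}\ff+O(|G_{i\mu}|)$. Thus
$$\partial^3\Phi=6G_{ii}G_{\mu\mu}\,\partial\Phi+O\big(L|G_{i\mu}|\rho_2+Lh^2\big).$$
The error has sum at most $L\|G\|_FN^{3/4}+LN^{4/3}\le LN^{17/12}$. Replacing $G_{ii}G_{\mu\mu}$ by $\hP_{ii}\hP_{\mu\mu}$ costs $LN^{-1/4}\sum\rho_1\le LN^{17/12}$. Finally,
$$\sum_{i,\mu}\hP_{ii}\hP_{\mu\mu}\,\partial\Phi=N\,\mathrm D_{\Theta(\bv_1,\bv_2)}\Phi\lesssim LN^{5/4},$$
because the bounds on $G$ include the vectors $\bv_1$ and $\bv_2$.

Hence \eqref{cum} is $O(LN^{-\gamma/3})=o(1)$. This proves Proposition \ref{small}. \qed

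\section{Proof of Theorem \ref{nec}}\label{s8}

Choose $\bar s\in\cJ$ at a small constant distance $2c$ from $s_*$, so that the exposure condition holds at $\bar s$ with $\tau/2$. Suppose, for a contradiction, that $[\bar s-c,\bar s+c]$ contains no singular value with probability $1-o(1)$. Pass to a subsequence along which $\bar s$ converges and $\P(|q|>\sqrt N)\gtrsim N^{-(5-k)/2}$.

Fix a small constant $\delta$. By the pigeonhole principle, we can keep at least $c_\delta N$ of the sets $I$ and of the indices $\mu$, such that $\Pi(\bar s)[I]$ and $\pi_\mu(\bar s)$ are within $\delta$ of a single matrix $P$ and a single number $\pi$. Choose $x_*$ of order one such that $x_*^2\pi P$ has the eigenvalue $1$. Independently of $X$, pick uniformly one of the remaining sets $I=\{i_1,\dots,i_k\}$ and $k$ distinct remaining indices $\mu_1,\dots,\mu_k$. Let $X^\sharp$ be obtained from $X$ by resampling the entries $(i_j,\mu_j)$, conditioned to have modulus in $[x_*-\delta,x_*+\delta]$.

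\medskip\noindent{\bf Step 1: $X^\sharp$ is contiguous to $X$.} Let $\varrho$ be the probability that $|x|$ lies in this window. By regular variation, $\varrho\gtrsim N^{-(5-k)/2}$, and $N\varrho\to0$ because the variance is finite. The law of $X^\sharp$ has density $\mathcal Z/\E\mathcal Z$, where $\mathcal Z$ counts the choices $(I,\mu_1,\dots,\mu_k)$ whose $k$ entries lie in the window. We have $\E\mathcal Z\gtrsim N^{k+1}\varrho^k\gtrsim1$. Moreover, $\mathcal Z$ is a sum over $I$ of independent variables whose first two moments are both comparable to $(N\varrho)^k$. So $\E\mathcal Z^2\lesssim(\E\mathcal Z)^2$. By the Cauchy--Schwarz inequality, $A^{1/2}X^\sharp B^{1/2}$ also has no singular value in $[\bar s-c,\bar s+c]$, with probability $1-o(1)$.

\medskip\noindent{\bf Step 2: the resolvent at the chosen indices.} Fix $z\in\mathbb C_+$ within $c$ of $\bar s$. We claim that for any deterministic map $j:\cI\to\cI$,
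\begin{equation}\label{glob}
N^{-1}\sum_a\E|G_{a\,j(a)}(z)-\Pi_{a\,j(a)}(z)|^2\to0 .
\end{equation}
For Gaussian $X$, integration by parts gives $\|\E(\ul W+S[m])G\|\lesssim1/N$. So $\|\E G-\Pi\|\to0$ by Proposition \ref{rig}, and each entry of $G$ has variance $O(1/N)$ by the Poincar\'e inequality.

For bounded $q$, interpolate as in \eqref{cum} and stop at third order. The derivatives of $|G_{aa'}-\Pi_{aa'}|^2$ of orders two and three at a site are bounded by $C\sum_{c\in\{i,\mu\}}(|G_{ac}|^2+|G_{a'c}|^2)$. These bounds have sum $O(N)$ over the sites, so the expectation changes by $O(N^{-1/2})$.

For general $q$, truncate and standardize the entries. This changes $G$ by $O(\|X-X^{\rm trunc}\|_F)$ in Frobenius norm, and $N^{-1}\E\|X-X^{\rm trunc}\|_F^2$ is arbitrarily small. This proves \eqref{glob}.

Let $\mathcal S=I\cup\{\mu_1,\dots,\mu_k\}$. Off-diagonal entries of $G(z)$ with a uniformly chosen index $\mu_j$ have mean square $O(1/N)$. Together with \eqref{glob}, this shows that
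$$G(z)[\mathcal S]-\Pi(z)[I]\oplus\diag\big(\pi_{\mu_j}(z)\big)\to0\quad\text{in probability}.$$
With probability $1-o(1)$, this difference is analytic and bounded in the disc $|z-\bar s|<c/2$. By Vitali's theorem, the convergence is uniform on $|z-\bar s|\le c/4$.

\medskip\noindent{\bf Step 3: an outlier.} Let $Z=(\ul X^\sharp-\ul X)[\mathcal S]$. Its nonzero entries are $\pm x_*+O(\delta)$ with probability $1-o(1)$. A point $s$ near $\bar s$ is a singular value of $A^{1/2}X^\sharp B^{1/2}$ if $Z^{-1}+G(s)[\mathcal S]$ is singular. At $s=\bar s$, this matrix is within $O(\delta)$ of
$$\begin{pmatrix}P&\Sigma/x_*\\\Sigma/x_*&\pi I\end{pmatrix},$$
where $\Sigma$ is a diagonal matrix of signs. The latter matrix is singular by the choice of $x_*$. Moreover, $\Pi'(s)=\int(t-s)^{-2}V(dt)$ is bounded below by a positive constant. By Step 2, an eigenvalue of $Z^{-1}+G(s)[\mathcal S]$ therefore changes sign between $\bar s-C\delta$ and $\bar s+C\delta$, with probability $1-o(1)$. For small $\delta$ this contradicts Step 1. \qed

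\end{document}
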